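\documentclass[11pt]{amsproc}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{fullpage}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\spo}{\mathfrak{spo}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vn}{{\vec{n}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Exp}{Exp}
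\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Denominator identities for arbitrary representations and modularity of indefinite theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The denominator identity of an affine Lie superalgebra evaluates a sum over a coroot lattice, built from the odd part, as an infinite product. We prove an identity of this kind in which the odd part is replaced by an arbitrary finite-dimensional module over a simple Lie algebra, with no bound on its size. The proof rests on a criterion for modularity. Theta series of an even lattice of any signature, antisymmetrized over a finite group, span a subrepresentation of the Weil representation if and only if their pairings with invariant $q$-Pochhammer products have an integrality property of Kontsevich--Soibelman type. The identity for $\widehat{\spo}(2m,2m+1)$ and Macdonald's constant term identity are cases in which the exponents are polynomials of degree $0$ and $1$.
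\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a complex simple Lie algebra of rank $r$, with root system $\Phi$, Weyl vector $\rho$, coroot lattice $M$ and dual Coxeter number $h^\vee$. We normalize the invariant form by $(\alpha|\alpha)=2$ for long roots. Put $(z;q)_\infty=\prod_{l\ge0}(1-q^lz)$ and $(z;q)_b=(z;q)_\infty/(q^bz;q)_\infty$ for $b\in\Z$. The \emph{denominator identity} of the affine Lie algebra $\widehat{\fg}$, due to Macdonald \cite{Mac72}, reads
\begin{equation}\label{eq:Macdonald}
\widehat{R}\coloneqq\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})\cdot(q;q)_\infty^r\prod_{\alpha\in\Phi}(qe^\alpha;q)_\infty=\sum_{u\in M}R_u,
\end{equation}
where
\[
R_u\coloneqq q^{\frac12h^\vee(u|u)+(\rho|u)}e^{h^\vee u}\prod_{\alpha\in\Phi^+}(1-q^{-(\alpha|u)}e^{-\alpha}).
\]

Kac and Wakimoto \cite{KW} extended \eqref{eq:Macdonald} to affine Lie superalgebras, and Gorelik \cite{Gorelik} proved their formula for non-zero dual Coxeter number. Write the even part of the underlying superalgebra as $\fg\oplus\fg'$, for a suitable simple ideal $\fg$, and let $V$ be the odd part. Their identity can be put in the form
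\begin{equation}\label{eq:KW}
\widehat{R}\cdot\frac{\prod_{\gamma\in\wt(\fg')}(qe^\gamma;q)_\infty}{\prod_{\beta\in\wt(V)}(-qe^\beta;q)_\infty}
=\sum_{u\in M}\frac{R_u}{\prod_{\beta\in\wt(V)}(-qe^\beta;q)_{(\beta|u)}},
\end{equation}
where $\wt$ denotes the multiset of weights. Specializations of \eqref{eq:KW} count representations of integers as sums of triangular numbers. Matsusaka and Suzuki \cite{MS1,MS2} showed that several of these specializations follow from the modularity of an indefinite theta function.

The right-hand side of \eqref{eq:KW} makes sense for any $\fg$-module $V$, and each summand of $V$ may be given a free parameter. Product formulas are known for certain small modules. They include the multilateral summations of Gustafson \cite{Gustafson} and Ito \cite{Ito}, and Macdonald's identity for the adjoint module \cite{Mac03}. Related integrals appear in the work of Okazaki and Smith \cite{OS}. \textbf{Our first aim is to prove a denominator identity for every $V$.}

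Let $x=(x_1,\dots,x_s)$ be formal variables. Throughout, $\vn$ runs over the non-zero elements of $\Z_{\ge0}^s$, and $x^\vn=x_1^{n_1}\cdots x_s^{n_s}$.

\begin{theorem}\label{thm:main}
Let $V_1,\dots,V_s$ be arbitrary finite-dimensional $\fg$-modules. There are polynomials $\Omega_\vn(q)=\sum_{a\ge0}\Omega_{\vn,a}q^a\in\Z[q]$ such that, as formal power series in $x$,
\begin{equation}\label{eq:main}
\widehat{R}\cdot\frac{\prod_{\vn,a}(q^{1-a}x^\vn;q)_\infty^{\Omega_{\vn,a}}}{\prod_{j}\prod_{\beta\in\wt(V_j)}(qx_je^\beta;q)_\infty}
=\sum_{u\in M}\frac{R_u}{\prod_{j}\prod_{\beta\in\wt(V_j)}(qx_je^\beta;q)_{(\beta|u)}}.
\end{equation}
They have the following properties.
\begin{itemize}
\item[$(1)$] If $\CT$ denotes the coefficient of $e^0$, then
\[
\CT\left(\frac{\widehat{R}}{\prod_j\prod_{\beta\in\wt(V_j)}(x_je^\beta;q)_\infty}\right)=\prod_{\vn,a}(q^ax^\vn;q)_\infty^{-\Omega_{\vn,a}}.
\]
\item[$(2)$] The product $\prod_\vn(1-x^\vn)^{-\Omega_\vn(0)}$ is the Hilbert series of $\Sym(V_1\oplus\dots\oplus V_s)^\fg$.
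\item[$(3)$] For each $j$, the series
\[
\prod_\vn(1-x^\vn)^{n_j\Omega_\vn(1)}=\prod_{\beta\in\wt(V_j)}(1-x_jz^\beta)
\]
is algebraic over $\C(x)$. Here $\lambda\mapsto z^\lambda$ is the unique homomorphism from the weight lattice to $\C[[x]]^\times$ which equals $\exp(2\pi\sqrt{-1}(\lambda|\rho)/h^\vee)$ at $x=0$ and satisfies $z^{h^\vee u}=\prod_j\prod_{\beta\in\wt(V_j)}(1-x_jz^\beta)^{(\beta|u)}$ for all $u\in M$.
\end{itemize}
\end{theorem}

Every series in $\Z((q))[[x]]$ which equals $1$ at $x=0$ is a product of integral powers of the binomials $1-q^lx^\vn$. The content of \eqref{eq:main} is that \emph{the exponent of $1-q^lx^\vn$ is the same for all $l\ge1$}. In \eqref{eq:KW} this holds because root multiplicities of a loop superalgebra do not change along the null root. Theorem~\ref{thm:main} says that it remains true when no such superalgebra is given. In general infinitely many $\Omega_\vn$ are non-zero, and they can grow exponentially (Section~\ref{sec:large}). A version for characters of any non-negative integral level is Theorem~\ref{thm:level}.

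\textbf{Our second aim is to show that this phenomenon is equivalent to modularity.} Let $L$ be an even lattice of any signature and $W$ a finite group of isometries. Consider theta series $\theta_1,\dots,\theta_p$ of cosets of $L$, antisymmetrized over $W$. They diverge if $L$ is indefinite, but they can always be paired with a $W$-invariant product $F$ of $q$-Pochhammer symbols. Theorem~\ref{thm:criterion} states that the following are equivalent:
\begin{itemize}
\item the $\theta_i$ span a subrepresentation of the Weil representation;
\item for every $F$, the determinant of the pairings is again a product of $q$-Pochhammer symbols, and it divides all the other minors.
\end{itemize}
Theorem~\ref{thm:main} is obtained from the case $p=1$ in which $\theta_1$ is the sum in \eqref{eq:Macdonald}.

The closest earlier result is the integrality theorem of Kontsevich and Soibelman \cite[Section 6.1]{KS}, which comes from Donaldson--Thomas theory; see also Efimov \cite{Efimov}. For even quadratic forms, it is the implication from modularity to integrality when $L$ is unimodular and $W$ is trivial. We do not use it. The idea of detecting such products by their expansions at roots of unity is taken from Garoufalidis, Scholze, Wheeler and Zagier \cite{GSWZ}, and Koroteev and Smirnov \cite{KoS} found a similar cancellation of poles for vertex functions. The use of antisymmetric theta functions goes back to Looijenga \cite{Looijenga} and Kac--Peterson \cite{KP}, and the value of $z$ at $x=0$ is an element studied by Kostant \cite{Kostant}. Our new ingredient is that the Weil representation compares the expansions at all roots of unity with one another.

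Two limitations should be stated. The identities are formal in $x$. Moreover, we determine $\Omega_\vn(q)$ in general only at $q=0$ and $q=1$, and we do not classify the modules for which the product in \eqref{eq:main} has finitely many Pochhammer factors.

The plan is the following. Section~\ref{sec:sum} is algebraic and reduces the sum in \eqref{eq:main} to a pairing with a theta series. In Section~\ref{sec:framework} we pass to general lattices and state the criterion, which is proved in Section~\ref{sec:proof}. In Section~\ref{sec:identities} we deduce Theorem~\ref{thm:main}. We then recover the identity for $\widehat{\spo}(2m,2m+1)$ and Macdonald's constant term identity, and we give examples which lie beyond both.

\section{The Kac--Wakimoto sum of a representation}\label{sec:sum}

Let $P$ be the weight lattice of $\fg$, $W$ the Weyl group and $\epsilon$ its sign character. Fix an integer $k\ge0$, and set
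\begin{equation}\label{eq:level}
\kappa=k+h^\vee,\qquad L=\kappa M,\qquad (\lambda,\nu)=\frac{(\lambda|\nu)}{\kappa},\qquad Q(\nu)=\frac{(\nu,\nu)}2.
\end{equation}
With respect to $(\cdot,\cdot)$, the lattice $L$ is even and its dual is $P$.

Let $P_k$ be the set of dominant weights $\lambda$ with $(\lambda|\widetilde\alpha)\le k$, where $\widetilde\alpha$ is the highest root. The group $W\ltimes L$ is an affine reflection group, and the weights in its open fundamental alcove are the $\lambda+\rho$ with $\lambda\in P_k$; see \cite[Chapters 6 and 12]{Kac}. Hence the $L$-periodic functions $a$ on $P$ with $a(w\nu)=\epsilon(w)a(\nu)$ have a basis $(a_\lambda)_{\lambda\in P_k}$, where $a_\lambda$ equals $\epsilon(w)$ on $w(\lambda+\rho)+L$ and vanishes elsewhere.

\begin{definition}
For $\lambda\in P_k$, $\nu\in P$ and $u\in M$, we put
\[
\ell_\lambda(e^\nu)=a_\lambda(\nu)q^{Q(\nu)-Q(\lambda+\rho)},\qquad
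\tau_u(e^\nu)=q^{Q(\nu+\kappa u)-Q(\nu)}e^{\nu+\kappa u}.
\]
Both maps are extended linearly in $q$ and $x$. We also put
\[
A_\lambda=\sum_{w\in W}\epsilon(w)e^{w(\lambda+\rho)},\qquad
\widehat{A}_\lambda=\sum_{u\in M}\tau_u(A_\lambda)=\sum_{\nu\in P}a_\lambda(\nu)q^{Q(\nu)-Q(\lambda+\rho)}e^\nu.
\]
\end{definition}

Thus $\widehat{A}_\lambda$ is the numerator in the Weyl--Kac character formula. To the modules $V_1,\dots,V_s$ we attach the products
\begin{equation}\label{eq:FPi}
F=\prod_j\prod_{\beta\in\wt(V_j)}\frac1{(x_je^\beta;q)_\infty},\qquad
\Pi=\prod_j\prod_{\beta\in\wt(V_j)}(qx_je^\beta;q)_\infty.
\end{equation}
We expand them by Euler's formulas
\begin{equation}\label{eq:Euler}
\frac1{(z;q)_\infty}=\sum_{n\ge0}\frac{z^n}{(q;q)_n},\qquad
(qz;q)_\infty=\sum_{n\ge0}\frac{(-1)^nq^{n(n+1)/2}z^n}{(q;q)_n}.
\end{equation}
Their coefficients then lie in $\Q(q)\otimes\Z[P]^W$. If a bar denotes the substitution $q\mapsto q^{-1}$, we have $\Pi=\overline{F}$.

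\begin{proposition}\label{prop:reduction}
For $\lambda'\in P_k$, we have
\[
\sum_{u\in M}\tau_u(A_{\lambda'}\Pi)=\sum_{\lambda\in P_k}D_{\lambda\lambda'}\widehat{A}_\lambda,\qquad
D_{\lambda\lambda'}\coloneqq\overline{\ell_\lambda(e^{\lambda'+\rho}F)}.
\]
The sum over $u$ converges $q$-adically in each degree in $x$.
\end{proposition}

\begin{proof}
The convergence holds because $Q$ is positive definite. By linearity, we may replace both $\Pi$ and $F$ by an element $g\in\Z[P]^W$. Write $A_{\lambda'}g=\sum c(\nu)e^\nu$ and $e^{\lambda'+\rho}g=\sum c'(\nu)e^\nu$, so that $c(\nu)=\sum_w\epsilon(w)c'(w\nu)$. Then
\[
\sum_{u\in M}\tau_u(A_{\lambda'}g)=\sum_{\nu\in P}q^{Q(\nu)}b(\nu)e^\nu,\qquad b(\nu)=\sum_{\nu'\in\nu+L}q^{-Q(\nu')}c(\nu').
\]
The function $b$ is $L$-periodic and antisymmetric, so $b=\sum_\lambda b(\lambda+\rho)a_\lambda$. Finally,
\[
q^{Q(\lambda+\rho)}b(\lambda+\rho)=\sum_{\nu\in P}a_\lambda(\nu)q^{Q(\lambda+\rho)-Q(\nu)}c'(\nu)=\overline{\ell_\lambda(e^{\lambda'+\rho}g)}.\qedhere
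\]
\end{proof}

\section{Modular framework for indefinite theta series}\label{sec:framework}

In this section and the next, $L$ is any non-degenerate even lattice, of any signature. We write $(\cdot,\cdot)$ for its bilinear form, $Q(\nu)=(\nu,\nu)/2$, and $P$ for the dual lattice. We fix a finite group $W$ of isometries of $L$ and a character $\epsilon\colon W\to\{\pm1\}$. Put $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$.

\subsection{Theta series and the Weil representation}

Let $\calA$ be the space of functions $a\colon P/L\to\C$ with $a(w\nu)=\epsilon(w)a(\nu)$. Call $\nu\in P$ \emph{regular} if $\epsilon$ is trivial on the stabilizer of $\nu+L$. Each regular orbit in $P/L$ supports one line in $\calA$, and $\calA$ is the direct sum of these lines.

Choose regular elements $\nu_1,\dots,\nu_p$, with $p\ge1$, which lie in distinct orbits modulo $L$. Let $a_i\in\calA$ be supported on the orbit of $\nu_i$ and normalized by $a_i(\nu_i)=1$. Let $\calE$ be the span of $a_1,\dots,a_p$. We define formal theta series and the corresponding functionals by
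\[
\theta_i=\sum_{\nu\in P}a_i(\nu)q^{Q(\nu)-Q(\nu_i)}e^{-\nu},\qquad
\ell_i(e^\nu)=\CT(\theta_ie^\nu)=a_i(\nu)q^{Q(\nu)-Q(\nu_i)}.
\]
Only integral powers of $q$ occur, and $\ell_i(e^{\nu_j})=\delta_{ij}$.

Up to a scalar, the generators of the Weil representation \cite{Weil} act on functions on $P/L$ by
\[
(Ta)(\nu)=\ee(Q(\nu))a(\nu),\qquad
(Sa)(\nu)=|P/L|^{-1/2}\sum_{\nu'\in P/L}\ee(-(\nu,\nu'))a(\nu').
\]
Both operators commute with $W$, so they preserve $\calA$. Each $a_i$ is an eigenvector of $T$.

\begin{definition}
The family $(\theta_1,\dots,\theta_p)$ is \emph{modular} if $S\calE=\calE$.
\end{definition}

For positive definite $L$, this is the usual transformation law under $\tau\mapsto-1/\tau$ for a vector of Jacobi theta functions. For indefinite $L$, it yields the same law once a kernel is inserted as in Vign\'eras' theorem \cite{Vigneras}.

For $(c,d)\in\Z^2$ and $\lambda\in P$, we define an operator on functions on $P/L$ by
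\[
\bigl(H_{c,d}(e^\lambda)a\bigr)(\nu)=\ee\bigl(d(\lambda,\nu)+cdQ(\lambda)\bigr)\,a(\nu+c\lambda).
\]
Since $Q(\lambda+\lambda')=Q(\lambda)+Q(\lambda')+(\lambda,\lambda')$, this extends to a representation $H_{c,d}$ of the algebra $\C[P]$. For $g\in\C[P]$, let $g(\nu)$ denote the image of $g$ under $e^\lambda\mapsto\ee((\lambda,\nu))$. Then $H_{0,1}(g)$ is multiplication by the function $g(\nu)$.

\begin{lemma}\label{lem:Heisenberg}
We have $T^{-1}H_{c,d}T=H_{c,c+d}$ and $S^{-1}H_{c,d}S=H_{d,-c}$. If $(\theta_i)$ is modular and $\gcd(c,d)=1$, then $\calE$ has a basis $b_1,\dots,b_p$ such that
\[
H_{c,d}(g)b_i=g(\nu_i)b_i\qquad\text{for all }g\in\C[P]^W.
\]
\end{lemma}

\begin{proof}
The first relation follows from $Q(\nu+c\lambda)-Q(\nu)=c(\lambda,\nu)+c^2Q(\lambda)$. For the second, replace $\nu'$ by $\nu'+d\lambda$ in the sum defining $(H_{c,d}(e^\lambda)Sa)(\nu)$. The result is
\[
|P/L|^{-1/2}\sum_{\nu'}\ee(-(\nu,\nu'))\,\ee\bigl(-c(\lambda,\nu')-cdQ(\lambda)\bigr)a(\nu'+d\lambda)=(SH_{d,-c}(e^\lambda)a)(\nu).
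\]
By the Euclidean algorithm, $H_{c,d}=\gamma H_{0,1}\gamma^{-1}$ for some $\gamma$ in the group generated by $S$ and $T$. This group preserves $\calE$, and $H_{0,1}(g)a_i=g(\nu_i)a_i$ for invariant $g$. So we can take $b_i=\gamma a_i$.
\end{proof}

\subsection{Admissible series and a criterion for modularity}

Let $\fm=(x_1,\dots,x_s)$, and let $\psi^n$ be the substitution $q\mapsto q^n$, $x_j\mapsto x_j^n$, $e^\nu\mapsto e^{n\nu}$. For a series $f$ vanishing at $x=0$, put $\Exp(f)=\exp(\sum_{n\ge1}\psi^nf/n)$. If $z$ is a monomial in $\fm$, then $\Exp(z/(1-q))=1/(z;q)_\infty$. The next notion is that of Kontsevich and Soibelman \cite{KS}.

\begin{definition}
A series $N\in\Q(q)[[x]]$ is \emph{admissible} if
\[
N=\Exp\left(\frac{\Omega}{1-q}\right)=\prod_{\vn,a}(q^ax^\vn;q)_\infty^{-\Omega_{\vn,a}}
\]
for some $\Omega=\sum_\vn\Omega_\vn(q)x^\vn$ with $\Omega_\vn(q)=\sum_a\Omega_{\vn,a}q^a\in\Z[q^{\pm1}]$.
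\end{definition}

Given a $W$-invariant series $f\in\fm\,\Z[q^{\pm1}][P][[x]]$, we put $F=\Exp(f/(1-q))$ and
\begin{equation}\label{eq:minors}
N(\lambda_1,\dots,\lambda_p)=\det\bigl(\ell_i(e^{\lambda_j}F)\bigr)_{1\le i,j\le p}\quad(\lambda_j\in P),\qquad N=N(\nu_1,\dots,\nu_p).
\end{equation}
By \eqref{eq:Euler}, these series have coefficients in
\[
\calR\coloneqq\Z[q^{\pm1},(1-q^n)^{-1}\ (n\ge1)]\subset\Z((q)),
\]
and $N=1$ at $x=0$.

\begin{theorem}\label{thm:criterion}
The following conditions are equivalent.
\begin{itemize}
\item[$(\mathrm{a})$] The family $(\theta_1,\dots,\theta_p)$ is modular.
\item[$(\mathrm{b})$] For every $s$ and every $W$-invariant $f$ as above, the series $N$ is admissible, and
\[
N(\lambda_1,\dots,\lambda_p)\in N\cdot\Z[q^{\pm1}][[x]]\qquad\text{for all }\lambda_1,\dots,\lambda_p\in P.
\]
\end{itemize}
\end{theorem}

Condition (a) always holds if $\calE=\calA$. For example, take $W=1$ and $f=\sum_jx_je^{\beta_j}$. The entries in \eqref{eq:minors} are then Nahm sums with congruence conditions, attached to the rational matrix $((\beta_i,\beta_j))$. The theorem says that their determinant is admissible.

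\section{Modularity and admissibility}\label{sec:proof}

We expand everything at $q=\zeta e^\hbar$, where $\zeta$ is a root of unity and $\hbar$ is a formal variable. We call a series in $x$ \emph{regular at $\zeta$} if no negative power of $\hbar$ occurs in this expansion. We write $x^c=(x_1^c,\dots,x_s^c)$.

\subsection{Expansions at roots of unity}

We begin with a test for admissibility; compare \cite{GSWZ}.

\begin{lemma}\label{lem:test}
Let $N\in1+\fm\calR[[x]]$ and $Y\in\fm\,\C[[x]]$. Suppose that
\[
\log N-\frac{Y(x^c)}{c^2\hbar}
\]
is regular at $\zeta$, for every $c\ge1$ and every root of unity $\zeta$ of order $c$. Then $N$ is admissible, and $Y=-\sum_\vn\Omega_\vn(1)\Li_2(x^\vn)$.
\end{lemma}

\begin{proof}
Put $Z=\sum_{n\ge1}\mu(n)\psi^n(\log N)/n$, where $\mu$ is the M\"obius function. Then $N=\Exp(Z)$. The coefficients of $Z$ are rational functions whose poles in $\C^\times$ are roots of unity. They lie in $\Z((q))$, because $N$ is a product of integral powers of the binomials $1-q^lx^\vn$.

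Let $\zeta$ have order $c$. Then $q^n=\zeta^ne^{n\hbar}$, and $\zeta^n$ has order $\lcm(c,n)/n$. So the polar part of $Z$ at $\zeta$ is
\[
\frac1\hbar\sum_{n\ge1}\mu(n)\frac{Y(x^{\lcm(c,n)})}{\lcm(c,n)^2}.
\]
If $c>1$, choose a prime $\varpi$ dividing $c$. For $n$ prime to $\varpi$, the terms indexed by $n$ and $\varpi n$ cancel, so the sum vanishes. Hence the coefficients of $\Omega=(1-q)Z$ have no pole in $\C^\times$, and they lie in $\Z[q^{\pm1}]$. For $c=1$, the formula gives $\Omega|_{q=1}=-\sum_n\mu(n)Y(x^n)/n^2$. M\"obius inversion yields the last assertion.
\end{proof}

Next we introduce a Laplace operator and a bilinear operation on $\C[P]$ by
\[
\Delta e^\nu=Q(\nu)e^\nu,\qquad\Gamma(e^\lambda,e^\nu)=(\lambda,\nu)e^{\lambda+\nu}.
\]
The operation $\Gamma$ is a derivation in each argument, and $\Delta(gg')=g\Delta g'+g'\Delta g+\Gamma(g,g')$. Given $U\in\fm\,\C[P][[x]]$, induction on the degree in $x$ shows that there is a unique $U_t\in\fm\,\C[t][P][[x]]$ with
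\begin{equation}\label{eq:HJ}
\partial_tU_t=\tfrac12\Gamma(U_t,U_t),\qquad U_0=U.
\end{equation}
By uniqueness, $U_t$ is $W$-invariant if $U$ is. The following is a formal version of Laplace's method.

\begin{lemma}\label{lem:heat}
For $c\ge1$ and $G\in\C[[\hbar]][P][[x]]$, there is $G'\in\C[[\hbar]][P][[x]]$ such that
\[
e^{\hbar\Delta}\left(\exp\Bigl(\frac{\psi^cU}{c^2\hbar}\Bigr)G\right)=\exp\Bigl(\frac{\psi^cU_1}{c^2\hbar}\Bigr)G'.
\]
\end{lemma}

\begin{proof}
We have $\Gamma(\psi^cg,\psi^cg')=c^2\psi^c\Gamma(g,g')$. Therefore $B_t=c^{-2}\psi^cU_t$ also satisfies the differential equation in \eqref{eq:HJ}. Define $G_t$ by $e^{t\hbar\Delta}(e^{B_0/\hbar}G)=e^{B_t/\hbar}G_t$, and differentiate in $t$. The terms with a factor $\hbar^{-1}$ cancel by \eqref{eq:HJ}, and we obtain
\[
\partial_tG_t=\hbar\Delta G_t+\Gamma(B_t,G_t)+(\Delta B_t)G_t.
\]
Equivalently,
\[
G_t=e^{t\hbar\Delta}G+\int_0^te^{(t-t')\hbar\Delta}\bigl(\Gamma(B_{t'},G_{t'})+(\Delta B_{t'})G_{t'}\bigr)\,dt'.
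\]
Since $B_t$ vanishes at $x=0$, induction on the degree in $x$ shows that $G_t$ contains no negative power of $\hbar$. Take $G'=G_1$.
\end{proof}

Now let $\zeta=\ee(d/c)$ with $c\ge1$ and $\gcd(c,d)=1$. For a function $a$ on $P/L$, we define a functional on $\C[P]$ by
\[
\Lambda_a(e^\nu)=a(\nu)\,\ee(dQ(\nu)/c).
\]
The map $a\mapsto\Lambda_a$ is linear and injective. It links the expansion at $\zeta$ to the operators $H_{c,d}$.

\begin{lemma}\label{lem:Lambda}
At $q=\zeta e^\hbar$, the functional $\ell_i$ is equal to $\Lambda_{a_i}\circ e^{\hbar\Delta}$ times a unit of $\C[[\hbar]]$. Moreover,
\begin{equation}\label{eq:Frobenius}
\Lambda_a(\psi^c(g)g')=\Lambda_{H_{c,d}(g)a}(g')\qquad\text{for }g,g'\in\C[P].
\end{equation}
\end{lemma}

\begin{proof}
The unit is $\ee(-dQ(\nu_i)/c)e^{-\hbar Q(\nu_i)}$. For $g=e^\lambda$ and $g'=e^\nu$, the equation \eqref{eq:Frobenius} follows from
\[
\frac dcQ(\nu+c\lambda)=\frac dcQ(\nu)+d(\lambda,\nu)+cdQ(\lambda).\qedhere
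\]
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, $(\mathrm{a})\Rightarrow(\mathrm{b})$]
Put
\begin{equation}\label{eq:UY}
U=-\sum_{n\ge1}\frac{\psi^n(f|_{q=1})}{n^2},\qquad Y_i=U_1(\nu_i)\in\fm\,\C[[x]],\qquad Y=\sum_{i=1}^pY_i,
\end{equation}
where $U_t$ is given by \eqref{eq:HJ}. These series do not depend on a root of unity.

Fix $\zeta=\ee(d/c)$. In $\log F=\sum_n\psi^nf/(n(1-q^n))$, only the terms with $c\mid n$ have a pole at $\zeta$. The polar part of such a term is $-\psi^n(f|_{q=1})/(n^2\hbar)$. Thus $F$ is the product of $\exp(\psi^cU/(c^2\hbar))$ and a regular series. By Lemma~\ref{lem:heat}, for each $\lambda\in P$,
\[
e^{\hbar\Delta}(e^\lambda F)=\exp\Bigl(\frac{\psi^cU_1}{c^2\hbar}\Bigr)G_\lambda,\qquad G_\lambda\in\C[[\hbar]][P][[x]].
\]

Let $b_1,\dots,b_p$ be the basis of $\calE$ given by Lemma~\ref{lem:Heisenberg}. By \eqref{eq:Frobenius}, we have $\Lambda_{b_i}(\psi^c(g)g')=g(\nu_i)\Lambda_{b_i}(g')$ for all invariant $g$. Since $U_1$ is invariant, it follows that
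\[
\Lambda_{b_i}\bigl(e^{\hbar\Delta}(e^\lambda F)\bigr)=\exp\Bigl(\frac{Y_i(x^c)}{c^2\hbar}\Bigr)\Lambda_{b_i}(G_\lambda).
\]
The bases $(a_i)$ and $(b_i)$ differ by a constant matrix. Taking determinants and using Lemma~\ref{lem:Lambda}, we find
\[
N(\lambda_1,\dots,\lambda_p)\in\exp\Bigl(\frac{Y(x^c)}{c^2\hbar}\Bigr)\cdot\C[[\hbar]][[x]].
\]
For $N$ itself, the regular factor equals $1$ at $x=0$, so its logarithm and its inverse are regular too. Lemma~\ref{lem:test} now shows that $N$ is admissible. Furthermore, the coefficients of $N(\lambda_1,\dots,\lambda_p)/N$ lie in $\calR$ and have no pole at any root of unity. They therefore belong to $\Z[q^{\pm1}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, $(\mathrm{b})\Rightarrow(\mathrm{a})$]
Take $s=1$ and $f=xg$ with $g\in\Z[P]^W$. Let $\Omega_1(q)$ be the first exponent of the admissible series $N$.

Fix $\zeta=\ee(d/c)$. Let $\omega$ be the exterior product of the functionals $\ell_i|_{q=\zeta}$ on $\C[P]$. It is non-zero because $\ell_i(e^{\nu_j})=\delta_{ij}$. Let $X$ be the transpose of multiplication by $\psi^cg$, extended to exterior products as a derivation.

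The coefficients of $x^n$ in $F$ are regular at $\zeta$ for $n<c$, and that of $x^c$ is $\psi^cg/(c(1-q^c))$ up to a regular term. Hence, up to a regular term, the coefficient of $x^c$ in $N(\lambda_1,\dots,\lambda_p)$ is
\[
\frac{(X\omega)(e^{\lambda_1},\dots,e^{\lambda_p})}{c(1-q^c)}.
\]
In the same way, the coefficients of $N=\Exp(\Omega/(1-q))$ are regular in degrees below $c$, and that of $x^c$ is $\Omega_1(1)/(c(1-q^c))$ up to a regular term. The quotient $N(\lambda_1,\dots,\lambda_p)/N$ is regular by (b), and its value at $x=0$, $q=\zeta$ is $\omega(e^{\lambda_1},\dots,e^{\lambda_p})$. Comparing the poles, we obtain
\[
X\omega=\Omega_1(1)\,\omega.
\]
Applying $X$ to $\ell_i\wedge\omega=0$ gives $X\ell_i\wedge\omega=0$. So the span of the $\ell_i|_{q=\zeta}$ is stable under $X$, and the trace of $X$ on it is $\Omega_1(1)$. By Lemma~\ref{lem:Lambda}, this says that $\calE$ is stable under $H_{c,d}(g)$, with a trace which does not depend on $(c,d)$.

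If $c$ is a positive integer with $cP\subset L$ and $cQ(P)\subset\Z$, then $H_{c,1}=H_{0,1}$. The common trace is therefore $\sum_ig(\nu_i)$. Now use $(c,d)=(1,0)$ and $H_{1,0}=S^{-1}H_{0,1}S$. We see that $S\calE\subset\calA$ is stable under $H_{0,1}(\C[P]^W)$ and has the same character as $\calE$.

The group $P/L$ embeds in the torus $\operatorname{Hom}(P,\C^\times)$, and $\C[P]^W$ separates the $W$-orbits of this torus. Thus $\C[P]^W$ acts by pairwise distinct characters on the lines of $\calA$ attached to the regular orbits. A stable subspace is a sum of such lines and is determined by its character. We conclude that $S\calE=\calE$.
\end{proof}

\subsection{The exponents at $q=1$}

\begin{proposition}\label{prop:algebraic}
Suppose that $(\theta_i)$ is modular and that $f=\sum_jx_j\sum_{\beta\in B_j}e^\beta$, where the $B_j$ are finite $W$-stable multisets in $P$. For each $i$, there is a unique homomorphism $\lambda\mapsto z_i^\lambda$ from $P$ to $\C[[x]]^\times$ such that
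\begin{equation}\label{eq:Bethe}
z_i^\lambda\big|_{x=0}=\ee((\lambda,\nu_i))\quad(\lambda\in P),\qquad
z_i^l=\prod_j\prod_{\beta\in B_j}(1-x_jz_i^\beta)^{(\beta,l)}\quad(l\in L).
\end{equation}
Its values are algebraic over $\C(x)$, and the exponents of $N$ satisfy
\[
\prod_\vn(1-x^\vn)^{n_j\Omega_\vn(1)}=\prod_{i=1}^p\prod_{\beta\in B_j}(1-x_jz_i^\beta).
\]
\end{proposition}

\begin{proof}
Regard $e^\lambda$ as the function $\xi\mapsto\exp((\lambda,\xi))$ on $P\otimes\C$. Then $\nabla e^\lambda=\lambda e^\lambda$ and $\Gamma(g,g')=(\nabla g,\nabla g')$. The series $U$ in \eqref{eq:UY} is $-\sum_{j,\beta}\Li_2(x_je^\beta)$, so
\[
\nabla U=\sum_j\sum_{\beta\in B_j}\beta\log(1-x_je^\beta),\qquad x_j\partial_{x_j}U=\sum_{\beta\in B_j}\log(1-x_je^\beta).
\]
Put $\eta=2\pi\sqrt{-1}\,\nu_i$, and write $z_i^\lambda=\exp((\lambda,\xi))$ with $\xi\equiv\eta\pmod\fm$. Then \eqref{eq:Bethe} is equivalent to $\xi=\eta+\nabla U(\xi)$, which has a unique solution by iteration. At $x=0$, the equations $z^l=1$ define a reduced finite subgroup of the torus. The solution is therefore algebraic, by the implicit function theorem.

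Let $\xi_t\equiv\eta\pmod\fm$ be the formal solution of $\partial_t\xi_t=-\nabla U_t(\xi_t)$ with $\xi_1=\eta$. Let $\partial$ be either $x_j\partial_{x_j}$ or a derivative along a vector of $P\otimes\C$. By \eqref{eq:HJ},
\[
\frac{d}{dt}\bigl((\partial U_t)(\xi_t)\bigr)=(\nabla U_t,\nabla\partial U_t)(\xi_t)-(\nabla\partial U_t,\nabla U_t)(\xi_t)=0.
\]
In particular $\nabla U_t(\xi_t)$ is constant in $t$. Hence $\eta=\xi_0-\nabla U(\xi_0)$, that is, $\xi_0=\xi$. It also follows that $x_j\partial_{x_j}Y_i=(x_j\partial_{x_j}U)(\xi)$. Sum over $i$, and compare with
\[
x_j\partial_{x_j}Y=\sum_\vn n_j\Omega_\vn(1)\log(1-x^\vn),
\]
which comes from Lemma~\ref{lem:test}.
\end{proof}

\section{Denominator identities}\label{sec:identities}

\subsection{The general identity}

We return to the notation of Section~\ref{sec:sum}.

\begin{theorem}\label{thm:level}
For every level $k\ge0$ and all finite-dimensional $\fg$-modules $V_1,\dots,V_s$, the matrix in Proposition~\ref{prop:reduction} satisfies
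\[
\det(D_{\lambda\lambda'})_{\lambda,\lambda'\in P_k}=\prod_{\vn,a}(q^{1-a}x^\vn;q)_\infty^{\Omega_{\vn,a}}
\]
for some $\Omega_\vn(q)=\sum_a\Omega_{\vn,a}q^a\in\Z[q^{\pm1}]$.
\end{theorem}

\begin{proof}
Use the lattice in \eqref{eq:level}, and take for $\nu_1,\dots,\nu_p$ the weights $\lambda+\rho$ with $\lambda\in P_k$. Then $\calE=\calA$, so the family is modular. Apply Theorem~\ref{thm:criterion} to $f=\sum_jx_j\operatorname{ch}V_j$, for which $F$ is the product in \eqref{eq:FPi}. The series $N$ is admissible and $\det(D_{\lambda\lambda'})=\overline{N}$. By \eqref{eq:Euler}, the bar sends $(q^ax^\vn;q)_\infty^{-1}$ to $(q^{1-a}x^\vn;q)_\infty$.
\end{proof}

For $u\in M$, let $t_u$ be the substitution $e^\lambda\mapsto q^{(\lambda|u)}e^\lambda$. On infinite products it acts factor by factor.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=0$, so that $P_0=\{0\}$. The Weyl denominator formula gives $\tau_u(A_0\Pi)=e^\rho R_u\,t_u(\Pi)$, and \eqref{eq:Macdonald} gives $\widehat{A}_0=e^\rho\widehat{R}$. By Proposition~\ref{prop:reduction} and Theorem~\ref{thm:level},
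\begin{equation}\label{eq:D}
\sum_{u\in M}R_u\,t_u(\Pi)=D\widehat{R},\qquad D=\prod_{\vn,a}(q^{1-a}x^\vn;q)_\infty^{\Omega_{\vn,a}}.
\end{equation}
Dividing by $\Pi$, we obtain \eqref{eq:main}.

The exponents are those of $N=\ell_0(e^\rho F)=\CT(\theta_1e^\rho F)$. Here $\theta_1e^\rho$ is obtained from $\widehat{R}$ by $e^\alpha\mapsto e^{-\alpha}$, so it is the image of $\widehat{R}$ under the longest element of $W$. Since $F$ is invariant, $N=\CT(\widehat{R}F)$. This proves (1).

Let $\chi_\lambda$ be the irreducible character of highest weight $\lambda$. As $\ell_0$ is antisymmetric, the Weyl character formula gives
\begin{equation}\label{eq:chi}
\ell_0(e^\rho\chi_\lambda)=\ell_0(e^{\lambda+\rho})=a_0(\lambda+\rho)q^{Q(\lambda+\rho)-Q(\rho)}.
\end{equation}
The exponent is positive unless $\lambda=0$. Hence $N\in\Z[[q]][[x]]$, which shows that $\Omega_\vn(q)\in\Z[q]$. Moreover, $N|_{q=0}$ is the multiplicity of the trivial character in $F|_{q=0}$, and $F|_{q=0}$ is the graded character of the symmetric algebra. This proves (2). Finally, (3) is Proposition~\ref{prop:algebraic} with $\nu_1=\rho$.
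\end{proof}

\subsection{The identity for $\widehat{\spo}(2m,2m+1)$ and Macdonald's constant term}

We check that \eqref{eq:main} contains the classical identities. For $b\in\Z$, put $C(b)=b(b-1)/2$ if $b>0$, and $C(b)=0$ otherwise. For $u\in M$, set
\begin{align*}
v(u)&=\sum_{\alpha\in\Phi}C((\alpha|u))-\sum_j\sum_{\beta\in\wt(V_j)}C((\beta|u)),\\
K_u&=\frac{\prod_j\prod_{\beta\in\wt(V_j),\,(\beta|u)>0}(-x_je^\beta)^{(\beta|u)-1}(1-x_je^\beta)}{\prod_{\alpha\in\Phi,\,(\alpha|u)>0}(-e^\alpha)^{(\alpha|u)-1}(1-e^\alpha)}.
\end{align*}

\begin{corollary}\label{cor:degree}
If $v(u)\ge0$ for all $u\in M$, then every $\Omega_\vn(q)$ has degree at most $1$, and
\[
\prod_\vn(1-x^\vn)^{\Omega_{\vn,1}}=\sum_{v(u)=0}K_u.
\]
In particular, the $\Omega_\vn(q)$ are constants if $v(u)>0$ for all $u\ne0$.
\end{corollary}

\begin{proof}
Put $\Pi_0=(q;q)_\infty^r\prod_{\alpha\in\Phi}(qe^\alpha;q)_\infty$ and $\vartheta_\pm(\alpha)=e^{\alpha/2}(\pm e^{-\alpha};q)_\infty(\pm qe^\alpha;q)_\infty$. For $b=(\alpha|u)$, we have
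\begin{equation}\label{eq:quasi}
t_u\vartheta_\pm(\alpha)=(\mp1)^bq^{-b^2/2}e^{-b\alpha}\vartheta_\pm(\alpha).
\end{equation}
Since $\sum_{\alpha\in\Phi^+}(\alpha|u)\alpha=h^\vee u$ and $(\rho|u)\in\Z$, this gives $R_u\,t_u(\Pi_0)=\widehat{R}$. So \eqref{eq:D} becomes
\begin{equation}\label{eq:Dsum}
D=\sum_{u\in M}t_{-u}(\Pi/\Pi_0).
\end{equation}
For $b>0$, we have $(q^{1-b}z;q)_\infty=q^{-C(b)}\bigl((-z)^{b-1}(1-z)+O(q)\bigr)$. The term indexed by $u$ in \eqref{eq:Dsum} is therefore $q^{v(u)}(K_u+O(q))$, and $D$ contains no negative power of $q$. The exponent of $1-q^lx^\vn$ in $D$ is $\sum_{a\ge1-l}\Omega_{\vn,a}$, and it must vanish for all $l<0$. Hence $\Omega_{\vn,a}=0$ for $a\ge2$. Now put $q=0$.
\end{proof}

First, let $\fg=\mathfrak{sp}(2m)$, and let $V_1,\dots,V_s$ be copies of $\C^{2m}$, with weights $\pm\varepsilon_i$. Assume $s\le2m+1$. A dominant element of $M$ has the form $u=\sum2u_i\varepsilon_i$ with integers $u_1\ge\dots\ge u_m\ge0$, and
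\[
v(u)=(2m+2-s)\sum_{i=1}^mC(u_i)+\sum_{i=1}^miu_i.
\]
This is positive for $u\ne0$ and tends to infinity with $u$. The invariants are freely generated by the symplectic products of pairs of vectors \cite[Chapter VI]{Weyl}. By Theorem~\ref{thm:main}(2) and Corollary~\ref{cor:degree},
\[
\sum_{u\in M}t_u(\Pi/\Pi_0)=\prod_{i<j}(qx_ix_j;q)_\infty,
\]
a case of Gustafson's summation \cite{Gustafson}. Each power of $q$ receives finitely many contributions, all polynomial in $x$, so we may specialize $x$.

Let $s=2m+1$, and let the $x_j$ be $-1$ and $-e^{\pm\delta_i}$ for $1\le i\le m$. Then the $x_ix_j$ with $i<j$ are the exponentials of the weights of $\mathfrak{so}(2m+1)$, and we obtain \eqref{eq:KW} for $\fs=\spo(2m,2m+1)$. In terms of the finite and affine denominators of $\fs$, it reads $\sum_ut_u(R_\fs/\widehat{R}_\fs)=1$. By \eqref{eq:quasi}, this is equivalent to
\[
e^{\rho_\fs}\widehat{R}_\fs=\sum_{u\in M}q^{\frac12\sum u_i^2}e^{\sum u_i\varepsilon_i}\,t_u(e^{\rho_\fs}R_\fs),
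\]
where $\rho_\fs$ is the Weyl vector of $\fs$. This is the form of the denominator identity used in \cite{MS1}.

Second, let $\fg$ be arbitrary, $s=1$ and $V_1=\fg$. Let $d_1,\dots,d_r$ be the degrees of $W$. By Chevalley's theorem, the Hilbert series of the invariants is $\prod_i(1-x^{d_i})^{-1}$. Here $v(u)=0$ for all $u$. Each coefficient of $\sum_uK_u$ is a finite sum, and it does not depend on the $e^\alpha$. We may therefore let $e^\alpha\to0$ for all $\alpha\in\Phi^+$. Then $K_u$ tends to $x^{l(u)}$, where
\[
l(u)=\sum_{\alpha\in\Phi^+}|(\alpha|u)|-\#\{\alpha\in\Phi^+\mid(\alpha|u)>0\}.
\]
These numbers are the lengths of the minimal coset representatives of the affine Weyl group modulo $W$ \cite{IM}. Bott's formula \cite{Bott} gives $\sum_ux^{l(u)}=\prod_i(1-x^{d_i-1})^{-1}$. Thus $\Omega=\sum_i(x^{d_i}-qx^{d_i-1})$, and Theorem~\ref{thm:main}(1) becomes
\[
\CT\left(\frac{\widehat{R}}{(x;q)_\infty^r\prod_{\alpha\in\Phi}(xe^\alpha;q)_\infty}\right)=\prod_{i=1}^r\frac{(qx^{d_i-1};q)_\infty}{(x^{d_i};q)_\infty}.
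\]
This is Macdonald's constant term conjecture with equal parameters \cite{Mac82}, proved for all root systems by Cherednik \cite{Cherednik} and later by Fishel, Grojnowski and Teleman \cite{FGT}.

\subsection{Large representations}\label{sec:large}

We close with two examples to which Corollary~\ref{cor:degree} does not apply. Let $\fg=\mathfrak{sl}(2)$ and $s=1$. For the irreducible module of dimension $2j+1$, the value in \eqref{eq:chi} is $(-1)^jq^{j(j+1)/2}$ if $j$ is an integer, and $0$ otherwise.

Let $V_1$ be the space of binary quartic forms. Decomposing its tensor square and tensor cube, we find
\begin{align*}
\Omega_1(q)&=q^3,\\
\Omega_2(q)&=1+q^3+q^5-q^6-q^8,\\
\Omega_3(q)&=1+q^5-q^6-2q^8-2q^9+q^{13}+q^{14}+q^{16}.
\end{align*}
The constant terms correspond to the classical invariants of degrees $2$ and $3$.

Next let $V_1=(\C^2)^{\oplus6}$. This is the odd part of $\spo(2,6)$, viewed as a module over the simple ideal which is not used in \eqref{eq:KW}. Let $z$ denote the value of the homomorphism of Theorem~\ref{thm:main}(3) on the fundamental weight. Then $z=\sqrt{-1}$ at $x=0$, and $z^4=(1-xz)^6/(1-x/z)^6$. Taking a square root gives $(z-x)^3=-z(1-xz)^3$. Hence $\sigma=z+z^{-1}$ satisfies
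\[
x^3\sigma^2-(1+3x^2)\sigma+6x-2x^3=0.
\]
The discriminant is $(1-x^2)^2(1+8x^2)$, and we obtain
\[
\prod_{n\ge1}(1-x^n)^{n\Omega_n(1)}=(1-x\sigma+x^2)^6=\left((1-x^2)\,\frac{\sqrt{1+8x^2}-1-2x^2}{2x^2}\right)^6.
\]
The first non-zero values are $\Omega_2(1)=15$, $\Omega_4(1)=-15$ and $\Omega_6(1)=36$. The right-hand side is singular at $x^2=-1/8$, so $\limsup_n|\Omega_n(1)|^{1/n}\ge\sqrt8$. Thus \eqref{eq:main} has infinitely many Pochhammer factors in this case, and their exponents grow exponentially.

\end{document}
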